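\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}[1]{\mathfrak{S}_{#1}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Qn}{Q_n^0}
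\newcommand{\Rn}{R_n^0}
\newcommand{\half}[1]{\tfrac{#1}{2}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\rad}{Rad}

\title{Coxeter Monoids with Half-Integer Labels\\ and their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The $0$-rook monoid of Gay and Hivert is presented like a $0$-Hecke monoid,
  except that one edge of its diagram behaves as if its label were $7/2$.
  Monoids with such half-integer labels were introduced by Krammer. We extend
  Coxeter's classification to them: we find all the strongly connected
  diagrams whose monoid is finite, and all the diagrams whose monoid has a
  zero, that is a longest element.

  Apart from rank two and one exception of rank four, the finite diagrams
  which are not Coxeter diagrams form two infinite series, up to orientation.
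  One is that of the $0$-rook monoids. The other one has label $9/2$. It lies
  between the types $B_n$ and $H_n$, and it is finite in every rank although
  the Coxeter group $H_n$ is infinite for $n\geq5$. We realize its monoids on
  rooks whose zeros carry a date, and count their elements with a Bessel
  function. We prove that they satisfy a Matsumoto theorem, have a flat
  $q$-deformation and are $\JJ$-trivial, and that their right order is a
  lattice.

  We then describe the simple and projective modules and the quiver of all
  the monoids in the finite list. We finally answer a question of Gay and
  Hivert: no choice of embeddings makes the $0$-rook algebras a tower in the
  sense of Bergeron and Li.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the monoids which have a presentation of the same kind
as the $0$-Hecke and the $0$-rook monoids. Its purpose is to decide which of
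them are finite and which of them have a longest element. We first recall the
classical case, and then explain how rooks lead out of it.

\subsection{The \texorpdfstring{$0$}{0}-Hecke monoids and Coxeter's list}

Write $(ab)_k$ for the alternating word $abab\cdots$ with $k$ letters. Let
$(W,S)$ be a Coxeter system with matrix $(m(s,t))$. At $q=0$, the
Iwahori--Hecke algebra of $W$ is the algebra of the monoid $H^0(W)$ generated
by $(\pi_s)_{s\in S}$ with the relations
\begin{equation}
  \pi_s^2=\pi_s,\qquad (\pi_s\pi_t)_{m(s,t)}=(\pi_t\pi_s)_{m(s,t)}.
\end{equation}
Its elements are in bijection with those of $W$~\cite{Norton,Tsaranov}. It is
therefore finite exactly when it has a zero, and exactly when each connected
component of its diagram is in Coxeter's list $A_n$, $B_n$, $D_n$, $E_6$,
$E_7$, $E_8$, $F_4$, $H_3$, $H_4$, $I_2(m)$.

The monoids of this list have a rich structure. Their reduced words obey
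Matsumoto's theorem. Their right order is the weak order, which is a
lattice~\cite{BB}. They are $\JJ$-trivial, so that their representation theory
is combinatorial, as explained by Denton, Hivert, Schilling and
Thi\'ery~\cite{DHST}. In type $A$, Krob and Thibon~\cite{KT} showed that they
form a tower whose Grothendieck groups are the Hopf algebras of quasi-symmetric
and noncommutative symmetric functions.

\subsection{Rooks and half-integer labels}

Gay and Hivert~\cite{GH} found a series outside of Coxeter's list which has
most of these properties. Their $0$-rook monoid $\Rn$ is a degeneration of the
$q$-rook algebra of Solomon~\cite{Solomon}. It has the same presentation as
$H^0(B_n)$, except that the relation between the first two generators is
\begin{equation}\label{eq:rook}
  \pi_0\pi_1\pi_0=\pi_0\pi_1\pi_0\pi_1=\pi_1\pi_0\pi_1\pi_0 .
\end{equation}
These two generators span a monoid with $7$ elements, whereas an edge with
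label $m$ gives $2m$ elements. One may thus think of~\eqref{eq:rook} as a braid
relation with label $7/2$. It is not symmetric, so the edge has a direction.

Such relations make sense for every half-integer and on every diagram. The
resulting monoids were defined by Krammer~\cite{Krammer} under the name of
\emph{CI monoids}. He studied one series in detail, the paths whose edges all
have label $7/2$ and the same direction. He showed that their monoids have a
zero, and that they are nevertheless infinite from three vertices on. The two
properties which coincide for integer labels thus give two different
classification problems. With the labels $2$, $5/2$ and $3$ only, one gets the
Hecke--Kiselman monoids of Ganyushkin and Mazorchuk~\cite{GM}, whose finiteness
was investigated by Aragona and D'Andrea~\cite{AD}. We know of no earlier
classification involving a half-integer label larger than $5/2$.

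It is then natural to ask whether $\Rn$ is an accident, or the first of many
finite examples. Our main result is that a strongly connected diagram gives a
finite monoid exactly when it is in Coxeter's list or is one of the following
paths, with any direction on the special edge:
\begin{equation}\label{eq:list}
  [k+\half1]\ \ (k\geq3),\qquad [3,\half7,3],\qquad
  [\half7,3,\dots,3],\qquad [\half9,3,\dots,3].
\end{equation}
The first three come from quotients of finite $0$-Hecke monoids. The last one
does not. Its monoid $\Qn$ fits into a sequence of surjections, with labels
$5$, $9/2$, $4$, $7/2$, $3$ on the first edge,
\begin{equation}\label{eq:sequence}
  H^0(H_n)\twoheadrightarrow \Qn\twoheadrightarrow H^0(B_n)
  \twoheadrightarrow \Rn\twoheadrightarrow H^0(A_n),
\end{equation}
and the first term is infinite as soon as $n\geq5$.

\subsection{Outline of the paper}

Section~\ref{sec:background} defines the monoid of a diagram and collects the
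known results that we use.

Section~\ref{sec:dated} constructs the new series. As Gay and Hivert do for
rooks, we compare a presentation with an action, in three steps:
\begin{enumerate}
\item we rewrite every word into a normal word (Proposition~\ref{prop:normal});
\item we let the generators act on classes of \emph{dated rooks}, which are
  rooks remembering the order in which their zeros were created
  (Proposition~\ref{prop:action});
\item we show that this action is the right regular one
  (Theorem~\ref{thm:model}).
\end{enumerate}
This gives the cardinality of $\Qn$ (Corollary~\ref{cor:count}), a Matsumoto
theorem (Theorem~\ref{thm:matsumoto}) and an analogue of the Iwahori--Hecke
algebra for the label $9/2$ (Theorem~\ref{thm:deformation}).

In Section~\ref{sec:order} we prove that $\Qn$ is $\JJ$-trivial
(Theorem~\ref{thm:jtrivial}) and that its right order is a lattice
(Theorem~\ref{thm:lattice}).

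Section~\ref{sec:classification} contains the two classifications.
Theorem~\ref{thm:finite} establishes the list~\eqref{eq:list}.
Theorem~\ref{thm:zero} decides for every diagram whether its monoid has a zero.
It shows that the only infinite strongly connected examples are the quotients
of Krammer's series obtained by lowering some labels to $3$. In both cases the
other diagrams are excluded by explicit actions on infinite sets. One problem
is left open: we do not decide finiteness when several strongly connected
components are joined by edges of label $5/2$ (see Remark~\ref{rem:open}).

Section~\ref{sec:rep} is about representations. The monoids of the finite list
have the same quivers as the simply laced $0$-Hecke monoids
(Theorem~\ref{thm:rep}). The initial motivation of~\cite{GH} was to extend the
construction of Krob and Thibon to rooks, and that paper ends by asking whether
embeddings involving linear combinations could give a well-behaved tower. We
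show that no embeddings satisfy the axioms of Bergeron and Li
(Theorem~\ref{thm:tower}).

\section{Background}\label{sec:background}

\subsection{Diagrams and their monoids}

A \emph{half-integer} means an element of $\half1+\Z$.

\begin{definition}[\cite{Krammer}, in different notation]\label{def:diagram}
  A \emph{diagram} $\Gamma$ is a finite set $S$ together with a label
  $m(a,b)\in\{2,\half5,3,\half7,\dots\}\cup\{\infty\}$ for each pair of
  distinct vertices, and a direction for each pair whose label is a
  half-integer. The monoid $M(\Gamma)$ is generated by $S$ with the relations
  \begin{alignat}{2}
    s^2&=s &\qquad& s\in S,\\
    (ab)_k&=(ba)_k && m(a,b)=k\in\Z,\\
    (ab)_k&=(ab)_{k+1}=(ba)_{k+1} && m(a,b)=k+\half1 \text{ and } a\to b.
  \end{alignat}
  The label $\infty$ gives no relation.
\end{definition}

The \emph{edges} are the pairs with label greater than $2$, and the
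\emph{arrows} are the directed edges. We write $[m_1,\dots,m_{n-1}]$ for a path
with $n$ vertices and successive labels $m_i$. A diagram without arrows is a
Coxeter diagram, and its monoid is the $0$-Hecke monoid.

\begin{example}
  The monoid $\Rn$ is that of $[\half7,3,\dots,3]$, with vertices
  $\pi_0,\dots,\pi_{n-1}$ and arrow $\pi_0\to\pi_1$~\cite{GH}. An arrow
  $a\to b$ with label $5/2$ gives Kiselman's relation $ab=aba=bab$.
\end{example}

\begin{definition}
  Allow a walk to cross an edge of label at least $3$ in both directions, and
  an edge of label $5/2$ only along its arrow. The \emph{strong components} of
  $\Gamma$ are the classes of vertices which can reach each other. If there is
  only one, $\Gamma$ is \emph{strongly connected}.
\end{definition}

\begin{definition}
  We say that $\Gamma$ \emph{dominates} $\Gamma'$ if $\Gamma'$ is obtained from
  $\Gamma$ by deleting vertices and decreasing labels. An arrow whose label is
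  unchanged keeps its direction. When a label is strictly decreased to a
  half-integer, either direction may be chosen.
\end{definition}

\begin{lemma}\label{lem:dominate}
  If $\Gamma$ dominates $\Gamma'$, then $M(\Gamma')$ is a quotient of
  $M(\Gamma)$. In particular, if $M(\Gamma)$ is finite or has a zero, the same
  holds for $M(\Gamma')$.
\end{lemma}
\begin{proof}
  Send the deleted vertices to $1$ and the other ones to themselves. Each
  member of the relation between $a$ and $b$ contains both letters, so this
  relation is preserved when $a$ or $b$ is deleted. If two idempotents satisfy
  a relation with label $m'$, all their alternating words of length at least
  $\lceil m'\rceil$ are equal. A relation with a larger label involves only
  such words.
\end{proof}

We use the following facts on Coxeter diagrams~\cite{Tsaranov,BB}. The map
$w\mapsto\pi_w$ given by reduced words is a bijection from $W$ to $H^0(W)$,
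and $\pi_w\pi_s$ is $\pi_{ws}$ or $\pi_w$ according as $ws$ is longer or
shorter than $w$. If $W$ is infinite, no element has every $s$ as a descent, so
$H^0(W)$ is infinite and has no zero.

\subsection{\texorpdfstring{$\JJ$}{J}-trivial monoids}

A monoid $M$ is \emph{$\RR$-trivial} if $xM=yM$ implies $x=y$. One defines
\emph{$\LL$-trivial} and \emph{$\JJ$-trivial} in the same way, with $Mx$ and
$MxM$. A finite monoid is $\JJ$-trivial if and only if it is $\RR$-trivial and
$\LL$-trivial. Finite $\JJ$-trivial monoids have a zero, and their class is
closed under submonoids, quotients, finite products and opposites. It contains
the finite $0$-Hecke monoids. We refer to~\cite{Steinberg,DHST} for all this.

Let $M$ be finite and $\JJ$-trivial. For $x\in M$ there is a
$\JJ$-smallest idempotent $e$ with $xe=x$, denoted by
$\operatorname{rfix}(x)$. One defines $\operatorname{lfix}(x)$ symmetrically.

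\begin{theorem}[{\cite[Section~3]{DHST}}]\label{thm:dhst}
  The simple $\C[M]$-modules have dimension one and are indexed by the
  idempotents of $M$. The indecomposable projective left module indexed by $e$
  has basis $\{x\mid\operatorname{rfix}(x)=e\}$, and $M$ acts on it by left
  multiplication, a product outside of the basis being replaced by $0$. The
  Cartan invariant $c_{e,f}$ is the number of $x$ with
  $\operatorname{lfix}(x)=e$ and $\operatorname{rfix}(x)=f$.
\end{theorem}

\subsection{Arrangements and the weak order}\label{sec:weak}

An \emph{arrangement} of a set of $n$ integers is a word $w=w_1\cdots w_n$
containing each of them once. We let $\Inv(w)$ be the set of pairs $(p,p')$
such that $p>p'$ and $p$ is to the left of $p'$, and we put
$\inv(w)=|\Inv(w)|$. The monoid $H^0(\SG n)$ acts on the right: $\pi_i$
exchanges $w_i$ and $w_{i+1}$ if $w_i<w_{i+1}$, and fixes $w$ otherwise. If $w$
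is increasing, then $w\cdot\pi_\sigma=w_{\sigma(1)}\cdots w_{\sigma(n)}$.

One can go from $w$ to $w'$ by this action if and only if
$\Inv(w)\subseteq\Inv(w')$. This is the weak order. If $\pi_i$ and $\pi_j$ both
move $w$, the join of $w\cdot\pi_i$ and $w\cdot\pi_j$ is $w\cdot Z$, where $Z$
is the zero of $\langle\pi_i,\pi_j\rangle$~\cite[Chapter~3]{BB}. We also need
the following criterion.

\begin{lemma}[{\cite[Lemma~2.1]{BEZ}}]\label{lem:bez}
  A finite poset with a least and a greatest element is a lattice as soon as
  any two elements covering a common element have a join.
\end{lemma}

\section{The monoid of dated rooks}\label{sec:dated}

\subsection{Definition by generators and relations}

\begin{definition}
  The monoid $\Qn$ is generated by $\pi_0,\dots,\pi_{n-1}$ with the relations
  \begin{alignat}{2}
    \pi_i^2&=\pi_i &\qquad& 0\leq i\leq n-1,\tag{Q1}\label{Q1}\\
    \pi_i\pi_{i+1}\pi_i&=\pi_{i+1}\pi_i\pi_{i+1} && 1\leq i\leq n-2,
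    \tag{Q2}\label{Q2}\\
    \pi_i\pi_j&=\pi_j\pi_i && |i-j|\geq2,\tag{Q3}\label{Q3}\\
    \pi_0\pi_1\pi_0\pi_1\pi_0&=\pi_0\pi_1\pi_0\pi_1,\tag{Q4}\label{Q4}\\
    \pi_1\pi_0\pi_1\pi_0\pi_1&=\pi_0\pi_1\pi_0\pi_1.\tag{Q5}\label{Q5}
  \end{alignat}
\end{definition}

This is the monoid of $[\half9,3,\dots,3]$ with arrow $\pi_0\to\pi_1$. Reading
the relations backwards shows that the other direction gives the opposite
monoid.

\begin{notation}
  For $1\leq j\leq n$ we put $d_j=\pi_{j-1}\cdots\pi_1$ and $c_j=d_j\pi_0$. For
  $j\geq2$ we put $d'_j=\pi_{j-1}\cdots\pi_2$, so that $d_j=d'_j\pi_1$. Note
  that $d'_j$ commutes with $\pi_0$.
\end{notation}

Relations~\ref{Q2} and~\ref{Q3} give the shift rule
\begin{equation}\label{eq:shift}
  c_j\pi_i=\pi_{i-1}c_j\qquad (2\leq i\leq j-1).
\end{equation}
It implies $c_{j'}d'_{j+1}=d_jc_{j'}$ for $j<j'$, and therefore
\begin{equation}\label{eq:pair}
  c_jc_{j'}=d_jd'_{j'}\,\pi_0\pi_1\pi_0,\qquad
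  c_{j'}c_{j+1}=d_jd'_{j'}\,\pi_1\pi_0\pi_1\pi_0\qquad(j<j').
\end{equation}

The next lemma is the reason why $\Qn$ is finite.

\begin{lemma}\label{lem:absorb}
  Suppose that $j_i\geq i$ for $1\leq i\leq k$, and let $1\leq j\leq k$. Then
  $y=c_{j_1}\cdots c_{j_k}d_j$ satisfies $y\pi_0=y$.
\end{lemma}
\begin{proof}
  We use induction on $j$. If $j=1$, the word $y$ ends with $\pi_0$. Let
  $j\geq2$. Since $j\leq k\leq j_k$, the shift rule gives
  $c_{j_k}d'_j=d_{j-1}c_{j_k}$. Hence $y=y'c_{j_k}\pi_1$, where
  $y'=c_{j_1}\cdots c_{j_{k-1}}d_{j-1}$. By induction $y'=y'\pi_0$, so that
  \[
    y=y'\pi_0\,d'_{j_k}\pi_1\pi_0\,\pi_1=y'd'_{j_k}\,\pi_0\pi_1\pi_0\pi_1 .
  \]
  Relation~\ref{Q4} finishes the proof.
\end{proof}

\begin{definition}
  A \emph{normal word} is a product $c_{j_1}\cdots c_{j_k}\pi_\sigma$, where
  $0\leq k\leq n$, $i\leq j_i\leq n$ for all $i$, and $\sigma\in\SG n$.
\end{definition}

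\begin{proposition}\label{prop:normal}
  Every element of $\Qn$ is given by a normal word.
\end{proposition}
\begin{proof}
  The set of normal words contains $1$ and is stable under right multiplication
  by $\pi_i$ for $i\geq1$. To multiply by $\pi_0$, write $\sigma$ as a reduced
  product $s_{j-1}\cdots s_1\cdot\sigma'$, with $j=\sigma(1)$ and
  $\sigma'\in\langle s_2,\dots,s_{n-1}\rangle$. Then
  \begin{equation}\label{eq:mult}
    c_{j_1}\cdots c_{j_k}\pi_\sigma\,\pi_0
    =c_{j_1}\cdots c_{j_k}\,d_j\pi_0\,\pi_{\sigma'} .
  \end{equation}
  If $j>k$, this is a normal word. If $j\leq k$, it is equal to
  $c_{j_1}\cdots c_{j_k}\pi_\sigma$ by Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{Definition by action}

In the $0$-rook monoid, $\pi_0$ replaces the first letter of a word by $0$. We
now keep track of when each replacement takes place.

\begin{definition}
  A \emph{dated rook} of size $n$ is a pair $x=(u,w)$. Its \emph{record}
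  $u=u_1\cdots u_k$ is a word of distinct letters of $\{1,\dots,n\}$, and $w$
  is an arrangement of the $n-k$ remaining letters together with
  $-1,\dots,-k$. For $i\geq1$ we put $x\cdot\pi_i=(u,w\cdot\pi_i)$, and we put
  \begin{equation}
    x\cdot\pi_0=
    \begin{cases}
      \bigl(uw_1,\ (-k-1)\,w_2\cdots w_n\bigr)&\text{if $w_1>0$,}\\
      x&\text{if $w_1<0$.}
    \end{cases}
  \end{equation}
  The dated rook with empty record and $w=12\cdots n$ is denoted by $1_n$.
\end{definition}

Replacing the negative letters of $w$ by zeros gives an ordinary rook. The
letter $-i$ is the zero created at \emph{date} $i$, by removing the value
$u_i$.

\begin{definition}
  The dates $i$ and $i+1$ are \emph{linked} in $w$ if $-i$ is to the left of
  $-i-1$. The links cut $\{1,\dots,k\}$ into intervals called \emph{blocks}. We
  write $(u,w)\sim(u',w)$ if $u'$ is obtained from $u$ by permuting letters
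  whose dates are in the same block. Each class contains exactly one
  \emph{standard} dated rook, whose record is increasing on each block.
\end{definition}

\begin{example}
  Write $\ov{\imath}$ for $-i$. For $n=4$ we have
  \[
    1_4\xrightarrow{\ c_3\ }(3,\ov1\,124)
    \xrightarrow{\ c_2\ }(31,\ov2\,\ov1\,24)
    \xrightarrow{\ \pi_1\ }(31,\ov1\,\ov2\,24).
  \]
  The last step links the dates $1$ and $2$. The result is therefore equivalent
  to the standard dated rook $(13,\ov1\,\ov2\,24)=1_4\cdot c_1c_3\pi_1$.
\end{example}

\begin{proposition}\label{prop:action}
  The operators above induce an action of $\Qn$ on the classes of dated rooks.
\end{proposition}
\begin{proof}
  No operator destroys a link, so the operators respect $\sim$.
  Relations~\ref{Q1} to~\ref{Q3} are clear. For~\ref{Q4} and~\ref{Q5}, only the
  letters $w_1$ and $w_2$ and the record matter. If both letters are negative,
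  the three words of these relations sort them decreasingly. If one letter $p$
  is positive and the other one $p'$ is negative, the three words append $p$ to
  the record and leave $p'\,(-k-1)$ in the first two positions. If both are
  positive, the three words append $w_1$ and $w_2$ to the record, in some
  order, and leave $(-k-1)(-k-2)$ in the first two positions. The dates $k+1$
  and $k+2$ are then linked, so the order does not matter.
\end{proof}

\subsection{Equivalence of the two definitions}

Let us apply a normal word to $1_n$. After the factors
$c_{j_1},\dots,c_{j_{i-1}}$, the arrangement is increasing and begins with its
$i-1$ negative letters. The factor $c_{j_i}$ brings the letter in position
$j_i\geq i$ to the front and removes it, and the arrangement is increasing
again. The sequences $(j_1,\dots,j_k)$ are thus in bijection with the records.
The last factor $\pi_\sigma$ then gives each arrangement exactly once. Hence
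each dated rook $x$ is $1_n\cdot\pi_x$ for a unique normal word $\pi_x$.

\begin{lemma}\label{lem:swap}
  Let $x'=(u,w)$ be a dated rook in which the dates $i$ and $i+1$ are linked
  and $u_i<u_{i+1}$. Let $x$ be obtained by exchanging $u_i$ and $u_{i+1}$.
  Then, using only Relations~\ref{Q2} and~\ref{Q3}, we can write
  \begin{equation}\label{eq:swap}
    \pi_{x'}=A\,c_jc_{j'}\,\pi_1B,\qquad \pi_x=A\,c_{j'}c_{j+1}\,\pi_1B,
  \end{equation}
  with $j<j'$, $A=c_{j_1}\cdots c_{j_{i-1}}$ and
  $B=c_{j_{i+2}}\cdots c_{j_k}\pi_{\sigma'}$, where $\sigma'$ is shorter by one
  than the permutation of $\pi_{x'}$.
\end{lemma}
\begin{proof}
  Let $\pi_{x'}=c_{j_1}\cdots c_{j_k}\pi_\sigma$. Just before date $i$, the
  letters $u_i$ and $u_{i+1}$ are in positions $j<j'$. Removing them in this
  order takes $c_jc_{j'}$, and removing them in the other order takes
  $c_{j'}c_{j+1}$. The other factors of $\pi_x$ and $\pi_{x'}$ agree.

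  Just before $\pi_\sigma$ is applied, the letters $-i-1$ and $-i$ are in
  positions $k-i$ and $k-i+1$. They are in the opposite order in $w$. So
  $\sigma=s_{k-i}\sigma'$ with $\sigma'$ shorter than $\sigma$, and
  $\pi_\sigma=\pi_{k-i}\pi_{\sigma'}$. For $i+2\leq l\leq k$ we have
  $2\leq l-i\leq j_l-1$, hence $c_{j_l}\pi_{l-i}=\pi_{l-i-1}c_{j_l}$ by the
  shift rule. This moves $\pi_{k-i}$ to the left, where it becomes $\pi_1$.
\end{proof}

\begin{theorem}\label{thm:model}
  The map $y\mapsto1_n\cdot y$ is a bijection from $\Qn$ to the set of classes
  of dated rooks. It identifies right multiplication with the action of
  Proposition~\ref{prop:action}.
\end{theorem}
\begin{proof}
  Every element of $\Qn$ is some $\pi_x$ by Proposition~\ref{prop:normal}, and
  $\pi_x$ is sent to the class of $x$. It remains to see that $\pi_x$ depends
  only on this class. The equivalence $\sim$ is generated by the exchanges of
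  Lemma~\ref{lem:swap}, and the two words in~\eqref{eq:swap} are equal in $\Qn$
  by~\eqref{eq:pair} and~\ref{Q5}.
\end{pro}

Let $\omega_k$ be the number of pairs of permutations in $\SG k$ without a
common descent. The first values are $1,1,3,19,211,3651$. Carlitz, Scoville and
Vaughan~\cite{CSV} proved that $\sum_k\omega_kt^k/k!^2$ is the inverse of the
Bessel function $J_0(2\sqrt t)=\sum_k(-t)^k/k!^2$.

\begin{corollary}\label{cor:count}
  The monoid $\Qn$ is finite for all $n$, and
  \begin{equation}
    |\Qn|=\sum_{k=0}^n\binom nk^2(n-k)!\,\omega_k,\qquad
    \sum_{n\geq0}|\Qn|\,\frac{t^n}{n!^2}=\frac{e^t}{J_0(2\sqrt t)} .
  \end{equation}
\end{corollary}
\begin{proof}
  There are $\binom nk^2(n-k)!$ rooks with $k$ zeros. A dated rook above one of
  them is given by an ordering $u$ of the missing values and an ordering
  $b_1,\dots,b_k$ of the positions of the zeros, where $b_i$ is the position of
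  $-i$. It is standard when there is no $i$ with $u_i>u_{i+1}$ and
  $-b_i>-b_{i+1}$. This leaves $\omega_k$ choices.
\end{proof}

Here are the cardinalities of the monoids in~\eqref{eq:sequence}:
\[
\begin{array}{c|c|rrrrr}
  &\text{label}&n=1&2&3&4&5\\\hline
  H^0(A_n)&3&2&6&24&120&720\\
  \Rn&7/2&2&7&34&209&1546\\
  H^0(B_n)&4&2&8&48&384&3840\\
  \Qn&9/2&2&9&70&851&15246\\
  H^0(H_n)&5&2&10&120&14400&\infty
\end{array}
\]

\subsection{A Matsumoto theorem}

For $x=(u,w)$ put $\lambda(x)=\sum_iu_i+\inv(u)+\inv(w)$. A word is
\emph{reduced} if it has minimal length among the words for the same element.

\begin{theorem}\label{thm:matsumoto}
  Let $x$ be a standard dated rook. The reduced words for $\pi_x$ have length
  $\lambda(x)$, and any two of them are related by the braid
  relations~\ref{Q2} and~\ref{Q3}.
\end{theorem}
\begin{proof}
  A generator which moves a dated rook raises $\lambda$ by exactly one. This is
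  clear for $\pi_i$ with $i\geq1$. Suppose that $\pi_0$ removes $p$, and let
  $r$ be the number of letters of $u$ greater than $p$. Then
  $\sum_iu_i+\inv(u)$ increases by $p+r$. On the other hand $\inv(w)$ decreases
  by the number of letters of $w$ smaller than $p$, which is $p-1+r$.

  A word taking $1_n$ to $y$ has therefore at least $\lambda(y)$ letters, with
  equality when each of its letters moves. This is the case for the normal
  word. The standard dated rook is the only one with minimal $\lambda$ in its
  class. So the reduced words for $\pi_x$ are the words which take $1_n$ to $x$
  and in which each letter moves.

  By induction on the length, such a word is braid equivalent to a normal word,
  necessarily the one for $x$. Indeed, multiply a normal word by a generator
  which moves. For $\pi_i$ with $i\geq1$, Matsumoto's theorem for $\SG n$
  applies. For $\pi_0$ we are in the case $j>k$ of~\eqref{eq:mult}, which uses
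  only braid relations.
\end{proof}

\subsection{A \texorpdfstring{$q$}{q}-deformation}

Like the $0$-Hecke and $0$-rook algebras, the algebra of $\Qn$ is the fiber at
$q=0$ of a flat family.

\begin{definition}
  The $\Z[q]$-algebra $Q_n(q)$ is generated by $T_0,\dots,T_{n-1}$, subject to
  the braid relations~\ref{Q2} and~\ref{Q3} and to
  \begin{gather}
    T_0^2=T_0,\qquad (T_i-1)(T_i+q)=0\quad(i\geq1),\\
    T_0T_1T_0T_1(T_0-1)=0,\qquad (T_1-1)T_0T_1T_0(T_1+q)=0.\label{eq:q5}
  \end{gather}
  We write $T_x$ for the normal word $\pi_x$ with each $\pi_i$ replaced by
  $T_i$.
\end{definition}

\begin{theorem}\label{thm:deformation}
  The algebra $Q_n(q)$ is a free $\Z[q]$-module, with basis the $T_x$ for $x$
  standard. Its specialization at $q=0$ is $\Z[\Qn]$.
\end{theorem}
\begin{proof}
  The second claim is read on the presentation. The proofs of
  Lemma~\ref{lem:absorb} and Proposition~\ref{prop:normal} remain valid, so the
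  elements $T_x$ span. Let $x$ and $x'$ be as in Lemma~\ref{lem:swap}, and let
  $y$ and $y'$ correspond to the normal words obtained from~\eqref{eq:swap} by
  deleting the factor $\pi_1$. Equations~\eqref{eq:pair} and~\eqref{eq:q5} give
  $T_x=T_{x'}-q(T_y-T_{y'})$. Since $x'$, $y$ and $y'$ have smaller $\lambda$
  than $x$, the $T_x$ with $x$ standard already span.

  To prove independence, it suffices to construct a cyclic module of dimension
  $|\Qn|$ over $\mathbb{Q}(q)$. Let $V$ have basis all the dated rooks, written
  $u\otimes w$. Let $T_0$ act as $\pi_0$. For $i\geq1$, let $ws_i$ be $w$ with
  $w_i$ and $w_{i+1}$ exchanged, and put
  \[
    w\,T_i=ws_i\ \text{ if $w_i<w_{i+1}$},\qquad
    w\,T_i=q\,ws_i+(1-q)\,w\ \text{ otherwise.}
  \]
  The arrangements of a fixed set then span the regular representation of the
  Hecke algebra of $\SG n$, and $1_nT_x=x$. All the relations except the last
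  one hold on $V$. For the first relation of~\eqref{eq:q5}, note that after
  $T_0T_1T_0T_1$ the first letter of every term is negative.

  Let $L_i$ be left multiplication by the Hecke generator which exchanges the
  values $-i-1$ and $-i$. It commutes with all the $T_j$, including $T_0$.
  Hence the vectors
  \[
    (u-us_i)\otimes(L_i+q)w\qquad(1\leq i<k)
  \]
  span a subspace $V'$ which is stable under the $T_j$. We claim that
  $x(T_1-1)T_0T_1T_0(T_1+q)$ is in $V'$ for every $x=u\otimes w$. As
  $T_1(T_1-1)=-q(T_1-1)$, we may assume that $w_1<w_2$.
  \begin{itemize}
  \item If $w_2<0$, each $T_0$ acts as the identity, and the result is $0$.
  \item If $w_1<0<w_2$, then $x(T_1-1)T_0T_1T_0=y(T_1-1)$ with $y=xT_1T_0$, and
    the result is $0$ again.
  \item If $w_1>0$, then $x(T_1-1)T_0T_1T_0=(uw_2w_1-uw_1w_2)\otimes w'$ with
    $w'=(-k-2)(-k-1)w_3\cdots w_n$. Since $w'T_1=L_{k+1}w'$, the result is in
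    $V'$.
  \end{itemize}
  So $V/V'$ is a $Q_n(q)$-module generated by $1_n$.

  To compute its dimension, fix the set of letters of the record. For each
  ordering $u$ of this set, with descent set $\Des(u)$, let $b_u$ be the
  alternating sum of the words $u\tau$, for $\tau$ in the parabolic subgroup
  generated by the $s_i$ with $i\in\Des(u)$. The $b_u$ form a basis by
  triangularity. Those with $i\in\Des(u)$ lie in the span of the differences
  $u'-u's_i$, and they span it since both spaces have dimension $k!/2$. If $H$
  denotes the span of the arrangements, the corresponding part of $V/V'$ is
  therefore
  \[
    \bigoplus_u\ b_u\otimes\Bigl(H\Big/\sum_{i\in\Des(u)}(L_i+q)H\Bigr).
  \]
  The summand of index $u$ is induced from a one-dimensional module of a
  parabolic subalgebra. Its dimension is the number of $w$ in which $i$ and
  $i+1$ are unlinked for all $i\in\Des(u)$, that is the number of $w$ for which
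  $(u,w)$ is standard. Hence $\dim V/V'=|\Qn|$.
\end{proof}

\begin{remark}
  At $q=1$, put $X_1=T_0$ and $X_2=T_1T_0T_1$. The first relation
  of~\eqref{eq:q5} reads $X_1X_2X_1=X_1X_2$. This is the law of left regular
  bands, which governs the move-to-front rule~\cite{Brown}.
  Lemma~\ref{lem:absorb} is a version at $q=0$ of the fact that a repeated
  letter can be erased in such a band.
\end{remark}

\section{The \texorpdfstring{$\RR$}{R}-order on dated rooks}\label{sec:order}

From now on we identify $\Qn$ with the set of classes of dated rooks.

\subsection{\texorpdfstring{$\JJ$}{J}-triviality}

\begin{theorem}\label{thm:jtrivial}
  The monoid $\Qn$ is $\JJ$-trivial.
\end{theorem}
\begin{proof}
  A generator either fixes a class or increases the pair $(k,\inv(w))$
  lexicographically. So $\Qn$ is $\RR$-trivial. A class is fixed by all the
  generators exactly when $w=(-1)(-2)\cdots(-n)$. All the dates are then
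  linked, so there is only one such class $Z$. For any $y$, the product $yZ$ is
  also fixed by all the generators. Hence $yZ=Z$, and $Z$ is a zero.

  The submonoid generated by a set $I$ of generators is a quotient of a product
  of $0$-Hecke monoids of type $A$ and of at most one $Q_j^0$. It has therefore
  a zero $Z_I$.

  Suppose now that $x=ay$ and $y=bx$ for two words $a$ and $b$, and let $I$ be
  the set of their letters. Let $e$ be an idempotent power of $ab$, so that
  $x=ex$. By $\RR$-triviality, $es=e$ for all $s\in I$. Hence $e=eZ_I=Z_I$, and
  $y=bZ_Ix=Z_Ix=x$. Thus $\Qn$ is also $\LL$-trivial.
\end{proof}

\subsection{The lattice property}

Write $x\preceq y$ if $y\in x\Qn$. This is the reverse of Green's $\RR$-order,
so that the identity is the least element, as in the weak order. We first
compare dated rooks before taking classes. Let $w|_k$ denote the word $w$ with
its letters smaller than $-k$ erased.

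\begin{lemma}\label{lem:compare}
  Let $x=(u,w)$ and $y=(u',w')$, where $u$ has length $k$. Some word takes $x$
  to $y$ if and only if $u'=uv$ for a word $v$ and
  $\Inv(w)\subseteq\Inv(v\cdot w'|_k)$.
\end{lemma}
\begin{proof}
  When $u'=uv$, the concatenation $\phi=v\cdot w'|_k$ is an arrangement of the
  letters of $w$. It equals $w$ when $y=x$. Applying $\pi_0$ to $y$ leaves
  $\phi$ unchanged. Applying $\pi_i$ with $i\geq1$ either leaves it unchanged
  or adds one inversion. So the condition is necessary.

  Conversely, if the condition holds, the $\pi_i$ with $i\geq1$ take $x$ to
  $(u,\phi)$. We can then remove the letters of $v$ one after the other, since
  each of them is preceded only by negative letters when its turn comes. The
  resulting arrangement consists of the new negative letters in increasing
  order, followed by $w'|_k$. All its inversions are inversions of $w'$, so we
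  can go on to $y$.
\end{proof}

Let $Y$ be a class, with arrangement $w'$. Suppose that some representative of
$Y$ has a record which begins with a given word $u$ of length $k$. These
representatives are the $(uv,w')$, where $v$ is determined up to permutations
inside the segments cut out on it by the blocks of $w'$. Choose $v$ decreasing
on each segment, which gives it the largest inversion set, and put
\[
  \phi(u,Y)=v\cdot w'|_k,\qquad
  \beta(u,Y)=\text{the set of letters of the first segment of $v$.}
\]
The letters of $\beta(u,Y)$ form a prefix of $\phi(u,Y)$. If $v$ is empty, so
is $\beta(u,Y)$.

\begin{lemma}\label{lem:criterion}
  With this notation, let $x=(u,w)$.
  \begin{enumerate}[(i)]
  \item We have $x\preceq Y$ if and only if $\Inv(w)\subseteq\Inv(\phi(u,Y))$.
  \item If $x\preceq Y$ and $w_1>0$, then $x\cdot\pi_0\preceq Y$ if and only if
    $w_1\in\beta(u,Y)$.
  \end{enumerate}
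\end{lemma}
\begin{proof}
  The first point restates Lemma~\ref{lem:compare}. Put $p=w_1$. Some record of
  $Y$ begins with $up$ if and only if $p\in\beta(u,Y)$. In this case
  $\phi(up,Y)$ is obtained from $\phi(u,Y)$ by erasing $p$ and inserting
  $-k-1$. The inversions of the arrangement of $x\cdot\pi_0$ are those of $w$
  which do not involve $p$. So the second point follows from the first.
\end{proof}

\begin{theorem}\label{thm:lattice}
  The $\RR$-order of $\Qn$ is a lattice.
\end{theorem}
\begin{proof}
  Let $s$ and $t$ be distinct generators which both move $x=(u,w)$, and let $Z$
  be the zero of $\langle s,t\rangle$. The class $xZ$ is an upper bound of $xs$
  and $xt$. By Lemma~\ref{lem:bez}, it suffices to prove that $xZ\preceq Y$ for
  every upper bound $Y$ of $xs$ and $xt$. We refer to the two points of
  Lemma~\ref{lem:criterion}.
  \begin{itemize}
  \item If neither generator is $\pi_0$, the claim follows from~(i) and the
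    description of joins in Section~\ref{sec:weak}.
  \item If $s=\pi_0$ and $t=\pi_i$ with $i\geq2$, then $w_1\in\beta(u,Y)$
    by~(ii). Applying~(ii) to $x\pi_i$ gives $x\pi_i\pi_0\preceq Y$.
  \item If $s=\pi_0$ and $t=\pi_1$, then $w$ begins with two letters
    $0<p<p'$. We have $p\in\beta(u,Y)$ by~(ii), and $p'$ precedes $p$ in
    $\phi(u,Y)$ by~(i). So $p'\in\beta(u,Y)$ as well, and the dates $k+1$ and
    $k+2$ are linked in $Y$.

    By~(ii), $x_1=x\pi_1\pi_0\preceq Y$. The arrangement of $x_1$ begins with
    $(-k-1)\,p$, and $p\in\beta(up',Y)$. In particular $p$ precedes $-k-1$ in
    $\phi(up',Y)$. So $x_1\pi_1\preceq Y$ by~(i), and
    $x_2=x_1\pi_1\pi_0\preceq Y$ by~(ii). The arrangement of $x_2$ begins with
    $(-k-2)(-k-1)$, and these two letters are in the other order in $Y$. Hence
    $xZ=x_2\pi_1\preceq Y$ by~(i).\qedhere
  \end{itemize}
\end{proof}

\section{The classification}\label{sec:classification}

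We can now state the two main results.

\begin{theorem}\label{thm:finite}
  Let $\Gamma$ be a strongly connected diagram. The monoid $M(\Gamma)$ is
  finite if and only if $\Gamma$ is one of the following, with either direction
  on the arrow:
  \begin{enumerate}[(F1)]
  \item a connected Coxeter diagram of finite type;
  \item the edge $[k+\half1]$, for an integer $k\geq3$;
  \item a path $[\half7,3,\dots,3]$ or $[\half9,3,\dots,3]$ with at least three
    vertices;
  \item the path $[3,\half7,3]$.
  \end{enumerate}
  All these monoids are $\JJ$-trivial.
\end{theorem}

Call \emph{Krammer path} a path whose labels are $3$ or $7/2$ and whose arrows
all point in the same direction.

\begin{theorem}\label{thm:zero}
  Let $\Gamma$ be any diagram. The monoid $M(\Gamma)$ has a zero if and only if
  each strong component of $\Gamma$ is a Krammer path or is in the list of
  Theorem~\ref{thm:finite}.
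\end{theorem}

If no label is equal to $5/2$, the strong components are the connected
components, and $M(\Gamma)$ is the direct product of their monoids. This gives
the following consequence.

\begin{corollary}
  If no label of $\Gamma$ is $5/2$, then $M(\Gamma)$ is finite if and only if
  each connected component of $\Gamma$ is in the list of
  Theorem~\ref{thm:finite}.
\end{corollary}

The proofs take the rest of this section. We first construct zeros, and then
the actions which exclude all the other diagrams.

\subsection{Constructing zeros}

The first lemma is due to Krammer~\cite{Krammer}. We include its short proof.

\begin{lemma}\label{lem:krammer}
  The monoid of a Krammer path has a zero.
\end{lemma}
\begin{proof}
  Number the vertices $x_1,\dots,x_n$ in the direction of the arrows. For both
  labels we have $x_ix_{i+1}x_ix_{i+1}=x_ix_{i+1}x_i$. Put $Z_0=1$ and
  $Z_n=Z_{n-1}x_n\cdots x_1$. We show by induction that $Z_nx_i=Z_n$ for
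  $i\leq n$. This is clear for $i=1$. For $1\leq i<n$, use $Z_{n-1}=Z_{n-1}x_i$
  and the commutations to write
  \[
    Z_n=Z_{n-1}\,x_n\cdots x_{i+2}\,(x_ix_{i+1}x_i)\,x_{i-1}\cdots x_1 .
  \]
  This word absorbs $x_{i+1}$ on the right. The relations are invariant under
  reversal, so the reversed word $Z'$ absorbs all the generators on the left.
  Then $Z_n=Z_nZ'=Z'$ is a zero.
\end{proof}

\begin{lemma}\label{lem:glue}
  The monoid $M(\Gamma)$ has a zero if and only if the monoid of each strong
  component has a zero.
\end{lemma}
\begin{proof}
  The condition is necessary by Lemma~\ref{lem:dominate}. Conversely, order the
  components $C_1,\dots,C_r$ so that the arrows between different components go
  forward. If $a\in C_i$ and $b\in C_j$ with $i<j$, then $ab=aba=bab$, whether
  the label is $2$ or $5/2$. It follows that $xa=x$ implies $(xb)a=xb$, and
  that $by=y$ implies $b(ay)=ay$. Let $Z_i$ be the zero of the submonoid
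  generated by $C_i$. Then $Z_1\cdots Z_r$ absorbs every generator on both
  sides.
\end{proof}

\subsection{Actions coming from infinite words}

If a monoid has an action with an infinite orbit, it is infinite. If it acts on
a nonempty set without a common fixed point, it has no zero, since the image of
a zero consists of fixed points.

Our first actions use the heap of an infinite word, as in Stembridge's study of
fully commutative elements~\cite{Stembridge}. Let $\omega$ be an infinite word
on $S$. Order its positions by the transitive closure of the following
relation: $i$ is below $j$ if $i<j$ and the letters $\omega_i$ and $\omega_j$
are equal or joined by an edge. For a finite lower set $I$ and $s\in S$, put
$I\cdot s=I\cup\{i\}$ if there is an occurrence $i\notin I$ of $s$ such that
$I\cup\{i\}$ is a lower set. Otherwise put $I\cdot s=I$. A \emph{run} is a word
in which each letter adds a position, when it is applied to some $I$.

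\begin{lemma}\label{lem:heap}
  Suppose that no word $ss$ is a run. Suppose also that, for each edge
  $\{a,b\}$, every run on the letters $a$ and $b$ is a subsequence of each
  member of the relation between $a$ and $b$. Then $M(\Gamma)$ is infinite and
  has no zero.
\end{lemma}
\begin{proof}
  The operators are idempotent by the first hypothesis. Whether $s$ adds a
  position depends only on the occurrences in $I$ of $s$ and of its neighbors,
  so two non-adjacent vertices commute. Let $\{a,b\}$ be an edge. The
  occurrences of $a$ and $b$ form a chain, so at most one of these letters moves
  a given lower set. The lower sets reached from $I$ with $a$ and $b$ thus lie
  along a single run $f$. Any word on $a$ and $b$ having $f$ as a subsequence
  takes $I$ to the end of this run. Hence $M(\Gamma)$ acts. The first position
  outside of $I$ can always be added, so the orbits are infinite and there is no
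  fixed point.
\end{proof}

\begin{proposition}\label{prop:words}
  The monoids of the following diagrams are infinite and have no zero:
  \begin{enumerate}[(a)]
  \item a directed cycle with at least three edges, all of label $5/2$;
  \item the path $[3,\half9,3]$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The infiniteness of the cycle $x_1\to\cdots\to x_n\to x_1$ is
  known~\cite{AD}. Take $\omega=(x_1\cdots x_n)^\infty$. The positions are
  totally ordered, so the runs are the factors of $\omega$. The nonempty runs on
  an arrow $a\to b$ are $a$, $b$ and $ab$, and Lemma~\ref{lem:heap} applies.

  In the second case, call the successive vertices $x,a,b,y$, with $a\to b$,
  and take $\omega=(b\,a\,x\,b\,y\,a)^\infty$. Suppose that a run adds two
  successive occurrences of a letter. In between, it must add all the
  occurrences of the neighbors of this letter which separate them in $\omega$.
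  Two occurrences of $x$ are separated by two $a$'s, two occurrences of $y$ by
  two $b$'s, and the letters $a$ and $b$ alternate. So no run contains a square
  $ss$ or one of the factors $xax$, $axa$, $yby$, $byb$.

  Number the occurrences of $b$ and $a$ as $b_1,a_1,b_2,a_2,\dots$. A factor
  $baba$ of a run would add $b_i,a_i,b_{i+1},a_{i+1}$ consecutively. This is
  impossible, since an $x$ separates $a_i$ from $a_{i+1}$ when $i$ is odd, and
  a $y$ separates $b_i$ from $b_{i+1}$ when $i$ is even. The runs on $\{a,b\}$
  are therefore subsequences of $abab$, and the runs on the two other edges
  have length at most two. Lemma~\ref{lem:heap} applies again.
\end{proof}

\subsection{Actions coming from affine root systems}

We now consider the following diagrams. They are obtained from affine Coxeter
diagrams by lowering the labels $4$ and $6$ by one half.
\begin{itemize}
\item $\widetilde C_n'$, for $n\geq2$, is the path
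  $[\half7,3,\dots,3,\half7]$ on the vertices $0,\dots,n$.
\item $\widetilde B_n'$, for $n\geq3$, is the path $[\half7,3,\dots,3]$ on the
  vertices $0,\dots,n-1$, with an extra vertex $n$ joined to $n-2$ by an edge
  of label $3$.
\item $\widetilde F_4'$ is the path $[3,3,\half7,3]$, and $\widetilde G_2'$ is
  the path $[\half{11},3]$.
\end{itemize}
In each case, the affine root system provides vectors $(\alpha_s)_{s\in S}$
which span a Euclidean space $E$ and satisfy a linear relation with positive
coefficients. The angle between $\alpha_s$ and $\alpha_t$ is
$\pi-\pi/\lceil m(s,t)\rceil$. Let $r_s$ be the reflection in
$\alpha_s^\perp$.

Choose a nonzero vector of $E$, and let $O$ be its orbit under the group
generated by the $r_s$. Choose also a function $\varepsilon:S\to\{0,1\}$ which
takes equal values at the two ends of each edge of label $3$. On the set
$(O\times\N)\cup\{\bot\}$, put $\bot\cdot s=\bot$ and
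\begin{equation}\label{eq:level0}
  (v,j)\cdot s=
  \begin{cases}
    (r_sv,\ j+1)&\text{if $\langle v,\alpha_s\rangle>0$,}\\
    \bot&\text{if $\langle v,\alpha_s\rangle=0$ and $\varepsilon(s)=0$,}\\
    (v,j)&\text{otherwise.}
  \end{cases}
\end{equation}
For $\varepsilon=1$, this is the level zero action of Hivert, Schilling and
Thi\'ery~\cite{HST}, with a counter added. The two values of $\varepsilon$
correspond to Deodhar's two parabolic modules~\cite{Deodhar}.

For an arrow $a\to b$, the dihedral group $\langle r_a,r_b\rangle$ has two
classes of mirrors in the plane spanned by $\alpha_a$ and $\alpha_b$. We call
them mirrors of \emph{type} $a$ and of \emph{type} $b$.

\begin{lemma}\label{lem:affine}
  Suppose that for each arrow $a\to b$ and each $v\in O$, the projection of $v$
  on the plane spanned by $\alpha_a$ and $\alpha_b$ satisfies one of the
  following conditions:
  \begin{itemize}
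  \item it is zero;
  \item it lies on a mirror of type $b$, and $\varepsilon(b)=1$;
  \item it lies on a mirror of type $a$, and $\varepsilon(a)=0$.
  \end{itemize}
  Then~\eqref{eq:level0} is an action and $M(\Gamma)$ is infinite. If moreover
  $\varepsilon=1$ everywhere, then $M(\Gamma)$ has no zero.
\end{lemma}
\begin{proof}
  The operators are idempotent. Fix two vertices $a$ and $b$, and put
  $m=\lceil m(a,b)\rceil$. On an orbit of $\langle r_a,r_b\rangle$ in $O$, draw
  an arc labelled $s$ from $v$ to $r_sv$ whenever $s\in\{a,b\}$ and
  $\langle v,\alpha_s\rangle>0$. There are three shapes, according to the
  projection of the orbit on the plane.

  If the projection is zero, the orbit is a point. All the words containing
  both letters then act in the same way.

  If the projection meets no mirror, the orbit is a $2m$-gon made of two
  directed paths from a source to a sink. Both $(ab)_m$ and $(ba)_m$ send each
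  vertex to the sink and raise the counter by the distance to the sink. By
  hypothesis, this shape does not occur for an arrow.

  Otherwise the orbit is a path $v_0\to\cdots\to v_{m-1}$ with alternating
  labels. Each end is fixed by one of the two reflections, and we call the
  corresponding letter its \emph{wall}. The two walls are the same letter if
  $m$ is even, and are $a$ and $b$ if $m=3$. So $\varepsilon$ takes a single
  value $e$ on them. An alternating word of length $m$, applied from any $v_i$,
  is long enough to reach $v_{m-1}$ and to meet a wall at least once. It sends
  $(v_i,j)$ to $(v_{m-1},j+m-1-i)$ if $e=1$, and to $\bot$ if $e=0$. The braid
  relation of length $m$ follows.

  For an arrow $a\to b$, we must also check that $(ab)_{m-1}$ acts in the same
  way on such a path. If the walls are $b$, then $e=1$ and the labels of the
  path spell $(ab)_{m-1}$. This word therefore takes every $v_i$ to $v_{m-1}$.
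  If the walls are $a$, then $e=0$ and the labels spell $(ba)_{m-1}$. From
  $v_0$, the word $(ab)_{m-1}$ meets the wall at once. From $v_i$ with
  $i\geq1$, it reaches $v_{m-1}$ before its last letter, which is $a$. In both
  cases the result is $\bot$.

  Hence $M(\Gamma)$ acts. The $\alpha_s$ span $E$ and have a positive linear
  relation, so each $v\in O$ has a positive product with one of them. The
  counter can thus be increased forever, and $M(\Gamma)$ is infinite. If
  $\varepsilon=1$, the subset $O\times\N$ is stable and has no fixed point.
\end{proof}

\begin{proposition}\label{prop:affine}
  Whatever the directions of the arrows, the monoids of $\widetilde C_n'$,
  $\widetilde B_n'$, $\widetilde F_4'$ and $\widetilde G_2'$ are infinite.
  Those of $\widetilde B_n'$ and $\widetilde G_2'$ have no zero. That of
  $\widetilde C_n'$ has no zero if its two arrows point in opposite directions.
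\end{proposition}
\begin{proof}
  We apply Lemma~\ref{lem:affine}, with $\varepsilon=1$ unless stated
  otherwise.

  For $\widetilde C_n'$, take $\alpha_0=e_1$, $\alpha_i=e_{i+1}-e_i$ for
  $0<i<n$, and $\alpha_n=-e_n$ in $\R^n$. Let $O=\{\pm e_i\}$. The nonzero
  projections on the planes of the two arrows lie on mirrors of type $0$ and of
  type $n$ respectively. Put $\varepsilon(0)=1$ if the first arrow points to
  the vertex $0$, and $\varepsilon(0)=0$ otherwise. Do the same at the vertex
  $n$. This proves infiniteness in all cases, and the absence of a zero when
  both arrows point outwards. When both arrows point inwards, take instead
  $O=\{\pm1\}^n$ and $\varepsilon=1$. The projections then lie on mirrors of
  type $1$ and of type $n-1$.

  For $\widetilde B_n'$, replace $\alpha_n$ by $-e_{n-1}-e_n$. Take
  $O=\{\pm e_i\}$ if the arrow is $1\to0$, and $O=\{\pm1\}^n$ if it is $0\to1$.

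  For $\widetilde G_2'$, with arrow $a\to b$, the space $E$ is a plane and the
  whole group is $\langle r_a,r_b\rangle$. Take the orbit of a vector
  orthogonal to $\alpha_b$.

  For $\widetilde F_4'$, take the vectors
  \[
    -e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4,\quad
    \half1(e_1-e_2-e_3-e_4),
  \]
  and let $O$ be the set of the long roots $\pm e_i\pm e_j$. The plane of the
  arrow $a\to b$ is spanned by $e_3$ and $e_4$, and each projection on it is
  zero or lies on a mirror. Put $\varepsilon=0$ on the side of the path which
  contains $a$, and $\varepsilon=1$ on the side which contains $b$.
\end{proof}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:zero}]
  Consider first the diagrams of the list. Apart from those of the form
  $[\half9,3,\dots,3]$, they are dominated by Coxeter diagrams of finite type,
  so their monoids are finite and $\JJ$-trivial. The remaining ones give $\Qn$
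  and its opposite, which are finite and $\JJ$-trivial by
  Corollary~\ref{cor:count} and Theorem~\ref{thm:jtrivial}. In particular all
  these monoids have a zero. So do those of the Krammer paths, by
  Lemma~\ref{lem:krammer}.

  Conversely, let $\Gamma$ be strongly connected, and suppose that $M(\Gamma)$
  is finite or has a zero. By Lemma~\ref{lem:dominate}, $\Gamma$ dominates no
  diagram whose monoid is both infinite and without zero. We show that $\Gamma$
  is in the list or is a Krammer path.

  An edge of label $5/2$ would lie on a cycle of length at least three which a
  walk can follow. Any such cycle dominates the diagram~(a) of
  Proposition~\ref{prop:words}. Hence $\Gamma$ is a tree whose edges have labels
  at least $3$. If it has no arrow, it is a Coxeter diagram, necessarily of
  finite type. Assume from now on that it has an arrow, and call an edge
  \emph{heavy} if its label exceeds $3$.

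  Suppose that some vertex has degree at least three. Take a shortest path
  starting from this vertex and ending with a heavy edge, together with two
  other neighbors of the vertex. This subdiagram dominates some
  $\widetilde B_n'$, which is excluded. So $\Gamma$ is a path.

  Suppose that there are at least two heavy edges. Any two of them, with the
  segment between them, dominate some $\widetilde C_n'$. If one of them has
  label at least $4$, its direction in $\widetilde C_n'$ can be chosen freely,
  so that the two arrows are opposite. This is excluded. Hence all the heavy
  labels are $7/2$, and for the same reason all the arrows have the same
  direction. Thus $\Gamma$ is a Krammer path.

  There remains the case where the only heavy edge is an arrow, with label $m$.
  If $\Gamma$ has two vertices, it is of type (F2). Otherwise $m<11/2$, since
  $\widetilde G_2'$ is excluded. If $m=7/2$, we have a Krammer path. If
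  $m=9/2$, the arrow is at an end of the path by
  Proposition~\ref{prop:words}(b), and $\Gamma$ is of type (F3). Together with
  Lemma~\ref{lem:glue}, this proves Theorem~\ref{thm:zero}.

  Finally, let $\Gamma$ be a Krammer path with a finite monoid. By
  Proposition~\ref{prop:affine}, it dominates no $\widetilde C_n'$, so it has at
  most one arrow. It does not dominate $\widetilde F_4'$ either. So the arrow,
  if there is one, is at an end of the path or is the middle edge of a path with
  four vertices. Hence $\Gamma$ is in the list, which proves
  Theorem~\ref{thm:finite}.
\end{proof}

\begin{remark}\label{rem:open}
  For an arbitrary diagram, Theorem~\ref{thm:finite} and
  Lemma~\ref{lem:dominate} give a necessary condition for finiteness: each
  strong component must be in the list. This condition is not sufficient when
  the components are joined by arrows of label $5/2$. A counterexample with four
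  vertices is given in~\cite{AD}, and we do not classify these gluings.
\end{remark}

\section{Representation theory}\label{sec:rep}

\subsection{Simple modules, projective modules and quiver}

Let $\Gamma$ be in the list of Theorem~\ref{thm:finite}, and put
$M=M(\Gamma)$. For $I\subseteq S$, let $Z_I$ be the zero of the submonoid
generated by $I$. Define the descent sets of $x\in M$ by
\[
  D_R(x)=\{s\in S\mid xs=x\},\qquad D_L(x)=\{s\in S\mid sx=x\}.
\]
For instance, the right descents of a dated rook $(u,w)$ are the $\pi_i$ with
$w_i>w_{i+1}$, together with $\pi_0$ if $w_1<0$. Let $\Gamma_3$ be the simply
laced diagram obtained by lowering the labels of all the edges to $3$. The
following theorem extends results of~\cite{GH} on $\Rn$ to the whole list.

\begin{theorem}\label{thm:rep}
  The algebra $\C[M]$ has $2^{|S|}$ simple modules, of dimension one. On the
  one indexed by $I\subseteq S$, a generator acts by $1$ if it is in $I$ and by
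  $0$ otherwise. Its projective cover has basis $\{x\mid D_R(x)=I\}$, and
  \[
    c_{I,J}=\bigl|\{x\in M\mid D_L(x)=I,\ D_R(x)=J\}\bigr| .
  \]
  The quiver of $\C[M]$ is that of the $0$-Hecke algebra $\C[M(\Gamma_3)]$.
\end{theorem}
\begin{proof}
  Each member of the relation between two generators contains both of them, so
  the characters of the statement are well defined. They show that the $Z_I$
  are distinct. Let $e$ be an idempotent, and let $I$ be the set of letters of a
  word for $e$. By $\JJ$-triviality $e$ absorbs these letters, so $e=Z_I$.
  Moreover $xZ_I=x$ if and only if $I\subseteq D_R(x)$. Hence
  $\operatorname{rfix}(x)=Z_{D_R(x)}$, and similarly on the left.
  Theorem~\ref{thm:dhst} then gives all the claims but the last one.

  The kernel of $\C[M]\to\C[M(\Gamma_3)]$ is generated by the elements
  $aba-bab$, for $\{a,b\}$ an edge. It suffices to show that they lie in the
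  square of the radical. Put $c=a-b$ and $d=a+b-1$. One checks that
  \[
    c^2+d^2=1,\qquad cd=-dc,\qquad cd^{\,k-1}=(ab)_k-(ba)_k .
  \]
  The commutator $cd=ab-ba$ is in the radical, since the simple modules have
  dimension one. Also $cd^{\,k}=0$ for large $k$. So, for large $r$,
  \[
    aba-bab=cd^2=cd^2(1-d^2)\sum_{i=0}^rd^{2i}=-c\,(cd)^2\sum_{i=0}^rd^{2i}
    \ \in\ \rad(\C[M])^2 .\qedhere
  \]
\end{proof}

\subsection{Towers of \texorpdfstring{$0$}{0}-rook algebras}

A \emph{tower} in the sense of Bergeron and Li~\cite{BL} is a sequence of
algebras $A_n$ with injective unital morphisms $A_m\otimes A_n\to A_{m+n}$.
These morphisms must be associative, and must make $A_{m+n}$ projective over
$A_m\otimes A_n$ on both sides. These conditions ensure that induction and
restriction are defined on both Grothendieck groups.

Gay and Hivert show that their natural morphisms on $A_n=\C[\Rn]$ do not
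satisfy these conditions. No other morphisms can give dual Hopf algebras, since
a theorem of Bergeron, Lam and Li~\cite{BLL} would then force $\dim A_2=8$
instead of $7$. In fact even the tower axioms cannot be met.

\begin{theorem}\label{thm:tower}
  There is no tower structure on the algebras $\C[\Rn]$.
\end{theorem}
\begin{proof}
  We use the Cartan matrices of $A_2$ and $A_3$, computed
  in~\cite[Appendix~B]{GH}:
  \[
    \begin{pmatrix}
      1&.&.&.\\ .&1&1&.\\ .&1&2&.\\ .&.&.&1
    \end{pmatrix},
    \qquad\qquad
    \begin{pmatrix}
      1&.&.&.&.&.&.&.\\
      .&1&1&.&1&.&.&.\\
      .&1&3&.&2&1&1&.\\
      .&.&.&1&.&1&1&.\\
      .&1&2&.&2&.&.&.\\
      .&.&1&1&.&2&2&.\\
      .&.&1&1&.&2&3&.\\
      .&.&.&.&.&.&.&1
    \end{pmatrix}.
  \]
  In the first one, rows $2$ and $3$ have the same support. In the second one,
  the only pairs of distinct rows with the same support are $\{2,5\}$ and
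  $\{6,7\}$.

  Suppose that a tower structure exists. We have $A_1=\C\times\C$. The
  embedding $A_1^{\otimes n}\to A_n$ gives $2^n$ nonzero orthogonal idempotents
  $e_w$ with sum $1$, indexed by the words $w\in\{0,1\}^n$. They are primitive,
  because $A_n/\rad A_n=\C^{2^n}$. The rows and columns of the Cartan matrix of
  $A_n$ are thus indexed by binary words, with entries $\dim e_wA_ne_{w'}$.

  Let $u$ and $v$ be the words indexing rows $2$ and $3$ for $A_2$. For a
  projective $A_2$-module $P$, we have $e_uP\neq0$ if and only if $e_vP\neq0$.
  Now $A_3$ is projective over $A_2\otimes A_1$, so each $(1\otimes e_x)A_3e_w$
  is a projective $A_2$-module. Therefore the rows $ux$ and $vx$ for $A_3$ have
  the same support, for each $x\in\{0,1\}$. Using $A_1\otimes A_2$, the same
  holds for the rows $xu$ and $xv$. In both cases these four words must index
  rows $2$, $5$, $6$ and $7$. Hence
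  \[
    \{u,v\}\times\{0,1\}=\{0,1\}\times\{u,v\}
  \]
  as sets of words of length three. It follows that $\{u,v\}$ is stable under
  changing the last letter, and also under changing the first letter. It would
  then contain all four words of length two, a contradiction.
\end{proof}

\end{document}
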